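\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\sing}{\textnormal{sing}}
\newcommand{\topo}{\textnormal{top}}

\begin{document}

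\title[$K$-theory for purely infinite rings]{$\boldsymbol{K}$-theory for purely infinite rings: unit groups and Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that all the higher algebraic $K$-groups of a unital purely infinite simple ring $R$ are determined by its group of units. The inclusion $R^\times \to \GL(R)$ is an isomorphism on homology in every degree, and $K_n(R) \cong \pi_n\big((BR^\times)^+\big)$ for all $n \geq 1$. For $n=1$ this is a theorem of Ara, Goodearl, and Pardo. Our proof uses only that every $x \in R$ satisfies $txs=0$ for some right invertible $t$ and left invertible $s$, and so it also covers many rings that are not simple. For a unital Leavitt path algebra over any field, we show that the conclusion holds if and only if there is no nonzero finite-dimensional module, and in that case we determine exactly when the unit group is acyclic. We also show that the invertible group of a unital purely infinite simple $C^*$-algebra has the same homology in the discrete topology as in the norm topology.
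\end{abstract}

\maketitle

\section{Introduction}

The classification of purely infinite simple $C^*$-algebras begins with the fact that their $K$-theory can be seen without passing to matrices. Cuntz \cite{Cuntz} showed that for a unital algebra $A$ of this kind, $K_0^\topo(A)$ consists of the equivalence classes of nonzero projections in $A$, and $K_1^\topo(A)$ is the group of components of the unitary group of $A$. Zhang \cite{Zhang} showed that the higher homotopy groups of the unitary group are stable as well.

Ara, Goodearl, and Pardo \cite{AGP} introduced purely infinite simple rings and proved the analogues of Cuntz's results. In particular, $K_1(R)$ is the abelianization of the unit group $R^\times$. Topological $K$-theory is periodic, so two groups account for all of it, but this is not so in algebra. Gabe, Ruiz, Tomforde, and Whalen \cite{GRTW} computed higher $K$-groups of Leavitt path algebras and showed that these groups matter for classification. Over a number field, $K_0$ and $K_6$ classify the unital simple Leavitt path algebras of infinite graphs up to Morita equivalence, whereas $K_0$ and $K_1$ fail to do so over the rational numbers \cite{RT}.

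The higher $K$-groups are defined from the infinite general linear group, and the computations in \cite{GRTW} do not say what they record about the algebra itself. The usual way to return to matrices of bounded size is homological stability \cite{vdK}. This requires finite stable rank, which a purely infinite simple ring never has. We are led to the following.

\medskip

\noindent \textbf{Question~1:} If $R$ is a unital purely infinite simple ring, can all of the groups $K_n(R)$ with $n \geq 1$ be recovered from the group $R^\times$?

\medskip

\noindent A positive answer would also work in the other direction, turning $K$-theory computations into computations of group homology. Since most Leavitt path algebras are not simple, we also ask:

\medskip

\noindent \textbf{Question~2:} Which unital Leavitt path algebras have $K$-theory given by the unit group, and what does this say about that group?

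\medskip

We answer both questions. Call a unital ring $R$ \emph{compressible} if for every $x \in R$ there are a right invertible element $t$ and a left invertible element $s$ with $txs=0$. Our main result is the following (see Theorem~\ref{main} and Proposition~\ref{pis}).

\begin{theorem*}
Let $R$ be a compressible ring, for instance any unital purely infinite simple ring. Then $R^\times \to \GL(R)$ induces an isomorphism on homology in all degrees, the commutator subgroup of $R^\times$ is perfect, and
$$(BR^\times)^+ \simeq B\GL(R)^+ .$$
\end{theorem*}

\noindent No ground field, countability, exchange property, or presentation by a graph is assumed. Compressibility passes to quotients and to tensor products with arbitrary algebras.

Several earlier results are close to this one. Besides the theorem of \cite{AGP} in degree one, there are the acyclicity theorems of Wagoner \cite{Wag} and of de la Harpe and McDuff \cite{dlHM}, which concern rings with an Eilenberg swindle and hence with trivial $K$-theory. The homology of the general linear groups of the single algebra $L_{\F_2}(1,2)$ is studied in a recent preprint of Khanh \cite{Khanh}, and we claim nothing new for that algebra. The model for our statement is the theorem of Szymik and Wahl \cite{SW} on the Higman--Thompson groups, together with its extensions to topological full groups by Li \cite{Li} and to scissors automorphism groups in \cite{KLMMS}. From these papers we take the idea of proving connectivity by shrinking. The complex we use is of the type introduced by Charney \cite{Charney}, and the spectral sequence argument is Quillen's, with abelian coefficients as in \cite{RWW}. In the combinatorial settings all the pieces to be shrunk lie in one Boolean algebra. Idempotents in a ring need not commute, and compressibility is what allows us to separate them.

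The paper is arranged as follows. Section~2 fixes notation and records the results we quote. Section~3 develops compressible rings and gives examples. Section~4 proves that the complex is acyclic, and Section~5 deduces the main theorem. In Section~6 we answer Question~2: the conclusion holds for a unital Leavitt path algebra exactly when it has no nonzero finite-dimensional module (Theorem~\ref{lpa}). For these algebras we decide over every field when the unit group is acyclic (Theorem~\ref{acyclic}). We also show that, over an algebraically closed field of characteristic zero, two homology groups obtained from the unit group classify the unital simple Leavitt path algebras of infinite graphs (Corollary~\ref{classify}). Section~7 treats $C^*$-algebras.

We do not settle the algebraic Kirchberg--Phillips question, that is, whether the sign of the determinant is needed in the classification theorem of \cite{ALPS}. Our results show that the homology of the unit group cannot detect this sign (Example~\ref{examples}).

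\section{Preliminaries}

Rings are unital and nonzero unless we say otherwise, and $\kk$ denotes a field. We write $R^\times = \GL_1(R)$ and $\GL(R) = \bigcup_n \GL_n(R)$. Groups are discrete unless marked ``top'', and homology has integer coefficients unless others are shown. The commutator subgroup of $G$ is $G'$. A group is \emph{acyclic} if it has the integral homology of a point.

\medskip

\noindent \textbf{Standing Assumption:} In Sections 3--5, ``module'' means finitely generated projective right module, apart from the coefficient modules in group homology.

\medskip

An automorphism $u$ of a module $P$ has a class $[P,u] \in K_1(R)$. This class is invariant under isomorphism and additive on direct sums, and $u \mapsto [P,u]$ is a homomorphism. Thus every $\Z[K_1(R)]$-module is a coefficient module for every group $\Aut(P)$.

A map $f : Y \to Y'$ of connected CW complexes is \emph{acyclic} if it is an isomorphism on homology with every local coefficient system on $Y'$. In that case $Y'$ is the plus construction of $Y$ with respect to $\ker \pi_1(f)$. The map $B\GL(R) \to B\GL(R)^+$ is acyclic, its target is an $H$-space, and $K_n(R) = \pi_n B\GL(R)^+$ for $n \geq 1$. See \cite[\S IV.1]{Weibel}.

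A simple ring is \emph{purely infinite} if each nonzero right ideal contains an infinite idempotent. By \cite[Proposition~1.5 and Theorem~1.6]{AGP}, such a ring $R$ has $R \oplus R$ as a direct summand, and for each nonzero $x \in R$ there are $a,b \in R$ with $axb=1$.

A \emph{graph} $E = (E^0,E^1,r,s)$ is directed and countable, with $E^0 \neq \emptyset$. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. The set of singular vertices is $E^0_\sing$. A \emph{closed path} at $v$ is a path of positive length from $v$ to $v$. It is a \emph{return path} if it does not visit $v$ in between. The algebra $L_\Z(E)$ is generated by orthogonal idempotents $v \in E^0$ and elements $e,e^*$ for $e \in E^1$, subject to
$$s(e)e = e = er(e), \qquad r(e)e^* = e^* = e^*s(e), \qquad e^*f = \delta_{e,f}\, r(e),$$
and $v = \sum_{s(e)=v} ee^*$ for each regular vertex $v$. For a ring $\Lambda$, the \emph{Leavitt path algebra} $L_\Lambda(E)$ is $\Lambda \otimes_\Z L_\Z(E)$. It is spanned over $\Lambda$ by the \emph{monomials} $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths, and it is unital when $E^0$ is finite.

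We will use the following form of the computation in \cite{GRTW}, which extends that of \cite{ABC}.

\begin{theorem}[Theorems 3.1 and 3.5 of \cite{GRTW}] \label{grtw}
Let $E^0$ be finite and put $L = L_\kk(E)$. There are a finite abelian group $T$ and an integer $m \geq 0$ such that $K_0(L) \cong T \oplus \Z^{m + |E^0_\sing|}$ and such that, for every $n \geq 1$, there is an exact sequence
$$0 \to K_0(L) \otimes K_n(\kk) \to K_n(L) \to \Tor(T, K_{n-1}(\kk)) \oplus K_{n-1}(\kk)^m \to 0 .$$
\end{theorem}

\section{Compressible Rings}

\begin{definition}
A ring $R$ is \emph{compressible} if for each $x \in R$ there exist $s,s',t,t' \in R$ with
$$s's = 1, \qquad tt' = 1, \qquad txs = 0 .$$
A module is \emph{large} if it has a direct summand isomorphic to $R$.
\end{definition}

We identify $R$ with $\End(R_R)$, so that $s$ is a split injection and $t$ is a split surjection.

\begin{lemma} \label{basic}
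Let $R$ be compressible.
\begin{itemize}
\item[(i)] For every finite set $F \subseteq R$ there are a left invertible $s$ and a right invertible $t$ with $tFs = \{0\}$.
\item[(ii)] Every module is isomorphic to a direct summand of every large module.
\item[(iii)] There is a large module $X$ with $P \oplus X \cong P$ for every large module $P$. In particular, $X \oplus X \cong X$.
\item[(iv)] If $P$ is large, then $\End(P)$ is compressible.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that $tFs = \{0\}$ and let $y \in R$. Choose $t_1$ and $s_1$ for the element $tys$. Then $t_1t$ and $ss_1$ work for $F \cup \{y\}$.

For (ii), take $x=1$, so that $ts=0$. We have $R = t'R \oplus \ker t$, and the direct summand $sR$ of $R$ lies in $\ker t$. Hence $R \cong R \oplus R \oplus D$ for some $D$. It follows that every $R^n$ is a direct summand of $R$, which gives (ii).

For (iii), put $X = R \oplus D$. Then $R \oplus X \cong R$, and so $P \oplus X \cong P$ whenever $R$ is a direct summand of $P$.

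For (iv), use (ii) to choose split injections $i : R \to P$ and $j : P \to R$, and split surjections $q : P \to R$ and $q' : R \to P$. Given $x \in \End(P)$, choose $t$ and $s$ with $t(qxi)s = 0$. Then $q'tq$ is right invertible in $\End(P)$, the element $isj$ is left invertible, and $(q'tq)x(isj) = 0$.
\end{proof}

Part (iii) is the argument that Cuntz \cite{Cuntz} used for $K_0$.

\begin{proposition} \label{permanence}
Let $R$ be a ring.
\begin{itemize}
\item[(i)] If $R$ is compressible, then so is every nonzero quotient of $R$.
\item[(ii)] If $R$ is a compressible algebra over a commutative ring $C$, and $\Lambda$ is any $C$-algebra with $\Lambda \otimes_C R \neq 0$, then $\Lambda \otimes_C R$ is compressible.
\item[(iii)] If $p \in R$ is an idempotent with $RpR = R$ and $pRp$ is compressible, then $R$ is compressible.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) is clear. For (ii), write $x = \sum \lambda_i \otimes x_i$, apply Lemma~\ref{basic}(i) to the $x_i$, and use $1 \otimes t$ and $1 \otimes s$. For (iii), Morita theory shows that $Rp$ is a finitely generated projective $pRp$-module with endomorphism ring $R$. It has $pRp$ as a direct summand, so Lemma~\ref{basic}(iv) applies.
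\end{proof}

\begin{proposition} \label{pis}
Every unital purely infinite simple ring is compressible.
\end{proposition}

\begin{proof}
Since $R \oplus R$ is a direct summand of $R$, there are $s_1,s_2,t_1,t_2 \in R$ with $t_is_j = \delta_{i,j}$. For $x = 0$ there is nothing to prove. Otherwise choose $a$ and $b$ with $axb = 1$, and put $t = t_1a$ and $s = bs_2$. Then $t(xbs_1) = 1$, $(t_2ax)s = 1$, and $txs = t_1s_2 = 0$.
\end{proof}

\begin{example}[Steinberg algebras] \label{steinberg}
Let $\mathcal{G}$ be an ample groupoid whose unit space $Y$ is infinite, compact, and Hausdorff. Suppose that every nonempty clopen subset of $Y$ contains the range of a compact open bisection with source $Y$. Then the Steinberg algebra of $\mathcal{G}$ over any ring is compressible, whether or not it is simple.

Indeed, let $x = \sum \lambda_i 1_{B_i}$, where the $B_i$ are compact open bisections. Fix $y \in Y$, and choose $z \in Y$ different from the finitely many images of $y$ under the $B_i$. There are clopen neighborhoods $V$ of $y$ and $U$ of $z$ with $UB_iV = \emptyset$ for all $i$. Choose compact open bisections $C$ and $D$ with source $Y$ and with ranges in $V$ and $U$, respectively. Then $s = 1_C$ and $t = 1_{D^{-1}}$ have the required properties.
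\end{example}

\begin{example}[Infinite matrices] \label{matrices}
For any ring $\Lambda$, the ring $\Gamma\Lambda$ of row- and column-finite $\N \times \N$ matrices is compressible. Given $x$, choose recursively distinct rows $i_1,i_2,\ldots$ and distinct columns $j_1,j_2,\ldots$ with $x_{i_a j_b} = 0$ for all $a,b$. This is possible because each step excludes only finitely many indices. Now take $t = \sum_a e_{a,i_a}$ and $s = \sum_a e_{j_a,a}$. The suspension $\Sigma\Lambda$, which is the quotient of $\Gamma\Lambda$ by the finite matrices, is therefore compressible as well.

The algebra of bounded operators on $\ell^p$, for $1 \leq p < \infty$, is compressible for the same reason. Choose recursively disjointly and finitely supported norm-one functionals $\varphi_a$, and disjointly and finitely supported unit vectors $\xi_b$, with $\varphi_a(x\xi_b) = 0$ for all $a,b$. Then put $s(e_b) = \xi_b$ and $t(\eta) = (\varphi_a(\eta))_a$.
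\end{example}

\section{A Complex of Split Injections}

Throughout this section $R$ is compressible, $X$ is as in Lemma~\ref{basic}(iii), and $P$ is a large module.

\begin{definition}
A \emph{copy of $X$ in $P$} is a pair $y = (f,g)$ of homomorphisms $f : X \to P$ and $g : P \to X$ with $gf = 1$. Two copies $(f_1,g_1)$ and $(f_2,g_2)$ are \emph{orthogonal} if $g_1f_2 = 0$ and $g_2f_1 = 0$. A \emph{shrinking} of $(f,g)$ is a copy of the form $(fa,bg)$, where $a,b \in \End(X)$ and $ba = 1$.
\end{definition}

A shrinking of a shrinking is a shrinking. A copy that is orthogonal to $y$ is orthogonal to every shrinking of $y$. Since $X \cong X \oplus X$, every copy has two shrinkings that are orthogonal to each other.

\begin{lemma} \label{position}
Let $(y_i)_{i \in I}$ be a finite family of copies of $X$ in $P$, with repetitions allowed. Then the $y_i$ have shrinkings that are pairwise orthogonal.
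\end{lemma}

\begin{proof}
Write $y_i = (f_i,g_i)$ and fix $i \neq j$. By Lemma~\ref{basic}(iv) there are $s,s',t,t' \in \End(X)$ with $s's = tt' = 1$ and $t(g_if_j)s = 0$. Replace $y_i$ by $(f_it',tg_i)$ and $y_j$ by $(f_js,s'g_j)$. The new copies satisfy $g_if_j = 0$, and this relation survives all further shrinking. Repeat this for each ordered pair $(i,j)$ with $i \neq j$.
\end{proof}

If $\sigma = (y_0,\ldots,y_p)$ is a tuple of pairwise orthogonal copies $y_i = (f_i,g_i)$, then
\begin{equation} \label{decomp}
P = f_0X \oplus \cdots \oplus f_pX \oplus P_\sigma, \qquad \text{where } P_\sigma = \textstyle\bigcap_i \ker g_i .
\end{equation}
We call $\sigma$ a \emph{$p$-simplex} if $P_\sigma$ is large. By Lemma~\ref{basic}(ii), this holds if and only if some copy of $X$ is orthogonal to all of the $y_i$. We regard the empty tuple as the unique $(-1)$-simplex. A tuple obtained from a simplex by deleting entries is again a simplex, which we call a \emph{face}.

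Let $C_p$ be the free abelian group on the $p$-simplices, for $p \geq -1$. Let $\partial = \sum_i (-1)^i d_i$, where $d_i$ deletes the $i$th entry.

\begin{proposition} \label{exact}
The complex $\cdots \to C_1 \to C_0 \to C_{-1} \to 0$ is exact.
\end{proposition}

\begin{proof}
Let $K$ be a finite set of simplices that is closed under passing to faces. We will define $h(\sigma) \in C_{p+1}$ for each $p$-simplex $\sigma \in K$ so that, after extending linearly,
\begin{equation} \label{homotopy}
\partial h(\sigma) + h(\partial \sigma) = \sigma .
\end{equation}
Every cycle is supported on some such $K$, so this proves the proposition.

For each $\sigma \in K$, choose a copy $z_\sigma$ that is orthogonal to all entries of $\sigma$. By Lemma~\ref{position}, we may assume that $z_\sigma$ and $z_\tau$ are orthogonal whenever $\sigma \neq \tau$. Let $y_\sigma$ and $y'_\sigma$ be two orthogonal shrinkings of $z_\sigma$.

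We define $h(\sigma)$ by induction on $p$, with the additional requirement that every entry of every simplex occurring in $h(\sigma)$ is either an entry of $\sigma$ or is $y_\tau$ for a face $\tau$ of $\sigma$ (possibly $\tau = \sigma$). Put $h(\emptyset) = (y_\emptyset)$. For $p \geq 0$, put $c = \sigma - h(\partial\sigma)$. Applying \eqref{homotopy} to the faces of $\sigma$ gives $\partial c = 0$.

Let $\rho$ be a simplex occurring in $c$. Each entry of $\rho$ is an entry of $\sigma$ or is $y_\tau$ for a proper face $\tau$ of $\sigma$. Hence each entry is orthogonal to $z_\sigma$, and therefore to both $y_\sigma$ and $y'_\sigma$. The tuple $y_\sigma * \rho$ obtained by placing $y_\sigma$ in front of $\rho$ is thus pairwise orthogonal. It is a simplex because $y'_\sigma$ is orthogonal to all of its entries. Define $h(\sigma) = y_\sigma * c$. The additional requirement holds, and
$$\partial h(\sigma) = c - y_\sigma * \partial c = c ,$$
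which is \eqref{homotopy}.
\end{proof}

The group $\Aut(P)$ acts on copies by $u(f,g) = (uf,gu^{-1})$, and hence it acts on the complex.

\begin{lemma} \label{transitive}
For each $p$, the group $\Aut(P)$ acts transitively on the $p$-simplices. If $\sigma$ is a simplex, then $P_\sigma \cong P$, and the stabilizer of $\sigma$ is $\Aut(P_\sigma)$, acting as the identity on the other summands of \eqref{decomp}.
\end{lemma}

\begin{proof}
Since $P_\sigma$ is large, Lemma~\ref{basic}(iii) gives $P_\sigma \cong X^{p+1} \oplus P_\sigma \cong P$. If $\tau$ is another $p$-simplex, then any isomorphism $P_\sigma \to P_\tau$ extends, by \eqref{decomp}, to an automorphism of $P$ taking $\sigma$ to $\tau$. Finally, $u$ fixes $\sigma$ exactly when $uf_i = f_i$ and $g_iu = g_i$ for all $i$. This says that $u$ is the identity on each $f_iX$ and preserves $P_\sigma$.
\end{proof}

\section{$K$-theory and the Unit Group}

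\begin{proposition} \label{stability}
Let $R$ be compressible, let $P$ be a large module, and let $Q$ be any module. For every $\Z[K_1(R)]$-module $M$ and every $q \geq 0$, the map
$$H_q(\Aut(P);M) \to H_q(\Aut(P \oplus Q);M)$$
induced by $u \mapsto u \oplus 1$ is an isomorphism.
\end{proposition}

\begin{proof}
We first treat $Q = X$, and we denote the map in question by $\iota_q$.

\smallskip

\noindent \underline{Step 1}: The spectral sequence. Because $X \cong X \oplus X$, we can choose copies $y_0,y_1,\ldots$ such that each $\sigma_p = (y_0,\ldots,y_p)$ is a simplex. Put $G_{-1} = G = \Aut(P)$, and let $G_p$ be the stabilizer of $\sigma_p$. By Lemma~\ref{transitive}, $C_p \cong \Z[G/G_p]$.

The complex of Proposition~\ref{exact} is a bounded below exact complex of free abelian groups, so it remains exact after tensoring with $M$. Its hyperhomology spectral sequence therefore converges to zero. By Shapiro's lemma, the first page is
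$$E^1_{p,q} = H_q(G; C_p \otimes M) \cong H_q(G_p;M), \qquad p \geq -1, \ q \geq 0 .$$
We have $P_{\sigma_{p-1}} = P_{\sigma_p} \oplus f_pX$ and $P_{\sigma_p} \cong P$. So each inclusion $G_p \subseteq G_{p-1}$ is isomorphic to $\Aut(P) \to \Aut(P \oplus X)$, compatibly with the maps to $K_1(R)$. We use this to identify the induced map on homology with $\iota_q$.

\smallskip

\noindent \underline{Step 2}: The first differential. For $0 \leq i \leq p$, there is an element $u_i \in G$ with $u_i\sigma_{p-1} = d_i\sigma_p$ that permutes the copies $y_0,\ldots,y_p$ and is the identity on $P_{\sigma_p}$. The face map $d_i$ induces the map $H_q(G_p;M) \to H_q(G_{p-1};M)$ given by $g \mapsto u_i^{-1}gu_i$ on groups and by $u_i^{-1}$ on coefficients.

The element $u_i$ centralizes $G_p$, and we claim that it acts trivially on $M$. It is a product of transpositions of copies of $X$. Such a transposition differs from $\operatorname{diag}(1,-1)$ by elementary automorphisms, so its class in $K_1(R)$ is $[X,-1]$. Since
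$$[X,-1] = [X \oplus X,-1] = 2[X,-1],$$
this class is zero, and the claim follows.

Thus every $d_i$ induces $\iota_q$. The differential $d^1 : E^1_{p,q} \to E^1_{p-1,q}$ is therefore $\iota_q$ for even $p$ and zero for odd $p$. Consequently
$$E^2_{p,q} \cong \coker \iota_q \ \text{ for odd $p$}, \qquad E^2_{p,q} \cong \ker \iota_q \ \text{ for even $p$}.$$

\smallskip

\noindent \underline{Step 3}: Induction on $q$. Suppose that $\iota_j$ is an isomorphism for all $j < q$. Then all rows of $E^2$ below row $q$ vanish. For $r \geq 2$, a differential $d^r$ into position $(-1,q)$ or $(0,q)$ starts in one of these rows. A differential $d^r$ out of either position lands in a column with $p < -1$. Hence $E^2_{-1,q} = E^\infty_{-1,q} = 0$ and $E^2_{0,q} = E^\infty_{0,q} = 0$, so $\iota_q$ is an isomorphism. This proves the proposition for $Q = X$ and every large $P$.

\smallskip

\noindent \underline{Step 4}: Arbitrary $Q$. By Lemma~\ref{basic}(ii), there is a module $Q'$ with $Q \oplus Q' \cong X$. Consider the maps
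$$\Aut(P) \to \Aut(P \oplus Q) \to \Aut(P \oplus Q \oplus Q') \to \Aut(P \oplus Q \oplus Q' \oplus Q).$$
By Step~3, the composite of the first two is an isomorphism on homology with coefficients in $M$, and so is the composite of the last two. The middle map is then both surjective and injective on homology, so the first map is an isomorphism on homology.
\end{proof}

\begin{theorem} \label{main}
Let $R$ be a compressible ring, and put $G = R^\times$.
\begin{itemize}
\item[(i)] For every $\Z[K_1(R)]$-module $M$, all of the maps
$$H_*(G;M) \to H_*(\GL_2(R);M) \to H_*(\GL_3(R);M) \to \cdots \to H_*(\GL(R);M)$$
are isomorphisms.
\item[(ii)] The group $G'$ is perfect, and $G' \to \GL(R)'$ is an isomorphism on integral homology.
\item[(iii)] The map $BG \to B\GL(R)^+$ is acyclic. It identifies $B\GL(R)^+$ with the plus construction $BG^+$ with respect to $G'$. Hence
$$K_n(R) \cong \pi_n(BG^+) \quad \text{for all } n \geq 1 .$$
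In particular, $K_1(R) \cong G/G'$ and $K_2(R) \cong H_2(G')$.
\end{itemize}
\end{theorem}

\begin{proof}
Item (i) follows from Proposition~\ref{stability} with $P = R^n$ and $Q = R$, because homology commutes with directed unions.

For (ii), take $M = \Z[K_1(R)]$. The isomorphism on $H_0$ shows that $G \to K_1(R)$ is surjective. Let $N$ be its kernel. By Shapiro's lemma, (i) says that $H_*(N) \to H_*(\GL(R)')$ is an isomorphism. Since $\GL(R)'$ is perfect, so is $N$. Since $G/N$ is abelian, we get $N = N' \subseteq G' \subseteq N$.

For (iii), the local coefficient systems on $B\GL(R)^+$ are exactly the $\Z[K_1(R)]$-modules. So (i) shows that $BG \to B\GL(R)^+$ is acyclic, and its kernel on fundamental groups is $N = G'$. The formula for $K_2$ follows from (ii) and the isomorphism $K_2(R) \cong H_2(\GL(R)')$.
\end{proof}

\begin{corollary} \label{criterion}
If $R$ is compressible, then $R^\times$ is acyclic if and only if $K_n(R) = 0$ for all $n \geq 1$. Morita equivalent compressible rings have unit groups with isomorphic homology.
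\end{corollary}

\begin{proof}
If $R^\times$ is acyclic, then $(BR^\times)^+$ is simply connected and acyclic, and hence contractible. The converse is clear. The last statement holds because the homotopy type of $B\GL(R)^+$ is a Morita invariant.
\end{proof}

\begin{remark}
The $K$-theory of $\Gamma\Lambda$, and that of the algebra of bounded operators on $\ell^p$, vanishes by an Eilenberg swindle. So Example~\ref{matrices} recovers acyclicity theorems of the kind proved in \cite{Wag} and \cite{dlHM}. Since $K_{n+1}(\Sigma\Lambda) \cong K_n(\Lambda)$ by \cite{Wag}, it also shows that $K_n(\Lambda) \cong \pi_{n+1}\big((B(\Sigma\Lambda)^\times)^+\big)$ for every ring $\Lambda$ and every $n \geq 0$. Example~\ref{steinberg} gives the counterpart for Steinberg algebras of the description of the homology of topological full groups in \cite{Li}.
\end{remark}

\section{Unit Groups of Leavitt Path Algebras}

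\subsection{When the unit group suffices}

We begin with an obstruction. Let $\ell \neq \cha \kk$ be a prime. Grothendieck \cite{Gro} attaches to each finite-dimensional representation $\rho$ of a discrete group $H$ over $\overline{\kk}$ Chern classes $c_j(\rho) \in H^{2j}(H;\Z/\ell)$. They are natural, satisfy the Whitney sum formula, and vanish for $j > \dim \rho$. For a faithful character of $\Z/\ell$, the class $c_1$ is a generator $\theta$ of $H^2(\Z/\ell;\Z/\ell)$, and no power of $\theta$ is zero.

\begin{lemma} \label{chern}
Suppose that a ring $R$ admits a unital homomorphism $\pi : R \to M_n(\kk)$ with $n \geq 1$, and let $\ell \neq \cha \kk$ be a prime. Then some nonzero class of positive degree in $H^*(\GL(R);\Z/\ell)$ restricts to zero on $R^\times$.
\end{lemma}

\begin{proof}
The Chern classes of the representations $\GL_N(R) \to \GL_{nN}(\overline{\kk})$ induced by $\pi$ are compatible as $N$ varies. They therefore define classes $c_j \in H^{2j}(\GL(R);\Z/\ell)$, and $c_j$ restricts to zero on $R^\times$ when $j > n$.

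Embed $\Z/\ell$ in $\GL_{2\ell}(R)$ by permutation matrices, as two copies of the regular representation. Composing with $\pi$ gives $2n$ copies of the regular representation over $\overline{\kk}$. Its total Chern class is
$$\prod_{a \in \Z/\ell} (1 + a\theta)^{2n} = (1 - \theta^{\ell-1})^{2n}.$$
Hence $c_j \neq 0$ for $j = 2n(\ell-1)$, and this value of $j$ exceeds $n$.
\end{proof}

For a graph $E$, let $E^0_2$ denote the set of vertices at which there are at least two return paths. A vertex $w$ is \emph{reachable} from $v$ if there is a path, possibly of length zero, from $v$ to $w$.

\begin{theorem} \label{lpa}
Let $E$ be a graph with finitely many vertices, let $\kk$ be a field, and put $L = L_\kk(E)$. The following are equivalent:
\begin{itemize}
\item[(i)] $L$ has no nonzero finite-dimensional module.
\item[(ii)] Every vertex that is singular or lies on a closed path is reachable from $E^0_2$.
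\item[(iii)] $L_\Lambda(E)$ is compressible for every ring $\Lambda$.
\item[(iv)] The map $BL^\times \to B\GL(L)^+$ is acyclic.
\item[(v)] The map $L^\times \to \GL(L)$ is an isomorphism on integral homology.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives (iii)$\implies$(iv), and (iv)$\implies$(v) is clear. Lemma~\ref{chern} gives (v)$\implies$(i). For the other two implications, let $U$ be the set of vertices that are not reachable from $E^0_2$.

\smallskip

\noindent (i)$\implies$(ii). Suppose that (ii) fails. Then the set $Z$ of vertices of $U$ that are singular or lie on a closed path is nonempty. Since $Z$ is finite, we can choose $w \in Z$ such that every vertex of $Z$ from which $w$ is reachable is itself reachable from $w$. Let $V$ be the set of vertices from which $w$ is reachable, and let $C \subseteq V$ consist of those that are also reachable from $w$. Then $V \subseteq U$, and the vertices of $V \setminus C$ are regular and lie on no closed path.

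If $w$ lies on no closed path, then $w$ is singular and $C = \{w\}$. In this case let $\Omega$ be the set of finite paths ending at $w$. Otherwise, each vertex of $C$ emits exactly one edge into $C$, because two such edges would begin two different return paths. In this case let $\Omega$ be the set of infinite paths that eventually stay in $C$.

In both cases $\Omega$ is nonempty. It is finite because a member of $\Omega$ visits each vertex of $V \setminus C$ at most once, these vertices emit finitely many edges, and the path is determined once it enters $C$.

As in \cite{Chen}, the vector space with basis $\Omega$ is a left $L$-module. A vertex $v$ fixes the paths that start at $v$, an edge $e$ is attached in front of the paths that start at $r(e)$, and $e^*$ deletes an initial edge $e$. All other products are zero. The relation $v = \sum_{s(e)=v} ee^*$ holds at each regular vertex because a member of $\Omega$ starting there has positive length. Thus (i) fails.

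\smallskip

\noindent (ii)$\implies$(iii). A graph with finitely many vertices has a sink or a closed path, so (ii) implies that $E^0_2$ is nonempty. Put $R = L_\Lambda(E)$ and $p = \sum_{v \in E^0_2} v$.

We first check that $RpR = R$. Every vertex outside $U$ lies in $RpR$, since $r(\alpha) = \alpha^*s(\alpha)\alpha$ for each path $\alpha$. By (ii), the vertices of $U$ are regular and lie on no closed path. The relation $v = \sum_{s(e)=v} e\,r(e)\,e^*$, together with induction on the length of the longest path from $v$ that stays in $U$, shows that they lie in $RpR$ too. By Proposition~\ref{permanence}(iii), it now suffices to show that $pRp$ is compressible.

The ring $pRp$ is spanned over $\Lambda$ by the monomials $\alpha\beta^*$ with $v = s(\alpha)$ and $w = s(\beta)$ in $E^0_2$. Fix such a monomial. Let $c$ and $d$ be different return paths at $v$, so that neither is an initial segment of the other. Choose a closed path $\nu$ at $w$ with $|\nu| \geq |\beta| + |c| + |d|$. Then $\alpha\beta^*\nu$ is either zero or a path at least as long as both $c$ and $d$. At most one of $c$ and $d$ is an initial segment of this path. Hence $\mu^*\alpha\beta^*\nu = 0$ for some $\mu \in \{c,d\}$. Put
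$$t = \mu^* + (p - v), \qquad s = \nu + (p - w).$$
Then $t(\mu + p - v) = p$, $(\nu^* + p - w)s = p$, and $t\alpha\beta^*s = 0$.

The map $x \mapsto txs$ is $\Lambda$-linear and sends each monomial of $pRp$ to a monomial or to zero. It therefore reduces the number of terms in any expression involving $\alpha\beta^*$. Composing finitely many such maps annihilates any given element of $pRp$, as required.
\end{proof}

\subsection{Acyclic unit groups}

\begin{theorem} \label{acyclic}
Let $E$ be a graph with finitely many vertices, and suppose that $L = L_\kk(E)$ has no nonzero finite-dimensional module. Then $L^\times$ is acyclic if and only if one of the following holds:
\begin{itemize}
\item[(i)] $K_0(L) = 0$.
\item[(ii)] $\kk$ is perfect of characteristic $p > 0$, and $K_0(L)$ is a finite $p$-group.
\end{itemize}
\end{theorem}

\begin{proof}
Call a prime $\ell$ \emph{invisible} if multiplication by $\ell$ is bijective on $K_n(\kk)$ for every $n \geq 1$. We claim that $\ell$ is invisible if and only if $\kk$ is perfect of characteristic $\ell$.

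If $\ell$ is invisible, then the $H$-space $B\GL(\kk)^+$ has no mod $\ell$ cohomology in positive degrees. Lemma~\ref{chern}, applied to $R = \kk$, then forces $\ell = \cha \kk$. Since $K_1(\kk) = \kk^\times$ is $\ell$-divisible, $\kk$ is perfect. Conversely, the higher $K$-groups of a perfect field of characteristic $\ell$ are uniquely $\ell$-divisible \cite{Hiller}. This proves the claim. In particular, $K_n(\kk) \neq 0$ for some $n \geq 1$.

By Theorem~\ref{lpa} and Corollary~\ref{criterion}, $L^\times$ is acyclic if and only if both outer terms in the sequence of Theorem~\ref{grtw} vanish for all $n \geq 1$. Since some $K_n(\kk)$ with $n \geq 1$ is nonzero, this forces $K_0(L)$ to be finite. When $K_0(L)$ is finite we have $m = 0$ and $K_0(L) \cong T$. The outer terms then vanish for all $n \geq 1$ exactly when every prime dividing $|T|$ is invisible.
\end{proof}

\begin{example} \label{examples}
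Let $L_n$ be the Leavitt path algebra of the graph with one vertex and $n \geq 2$ loops, so that $K_0(L_n) \cong \Z/(n-1)$.

(a) The group $L_2^\times$ is acyclic over every field. So is the unit group of the Cuntz splice $L_{2-}$, which is also purely infinite simple with trivial $K_0$-group. The graphs of these two algebras have determinants of opposite sign, so the homology of the unit group does not detect that sign.

(b) Over $\F_q$, the group $G = L_n^\times$ is acyclic if and only if $n-1$ is a power of the characteristic. In general, Theorems~\ref{grtw} and \ref{main} show that $G/G'$ and the Schur multiplier $H_2(G')$ are both cyclic of order $\gcd(n-1,q-1)$.

(c) For the graph with one vertex and infinitely many loops, Theorem~\ref{grtw} gives $K_n(L_\infty) \cong K_n(\kk)$. Hence the groups $K_n(\kk)$, for $n \geq 1$, are the homotopy groups of $(BL_\infty^\times)^+$.

(d) If $\Lambda$ is a regular Noetherian ring, for instance $\Z$, then the $K$-groups of $L_\Lambda(1,2)$ vanish by \cite[Theorem~7.6]{ABC}. By Theorem~\ref{lpa}(iii) and Corollary~\ref{criterion}, its unit group is acyclic.
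\end{example}

\subsection{Classification by the unit group}

Suppose that $E$ has finitely many vertices and infinitely many edges, and that $L_\kk(E)$ is simple. Ruiz and Tomforde \cite[Theorem~7.4]{RT} proved that, among such algebras, the pair $(K_0(L_\kk(E)), |E^0_\sing|)$ is a complete Morita invariant. Theorem~\ref{main} lets us replace this pair by invariants of an abstract group.

\begin{corollary} \label{classify}
Let $\kk$ be algebraically closed of characteristic zero. Let $E$ and $F$ be graphs with finitely many vertices and infinitely many edges whose Leavitt path algebras are simple. Put $G = L_\kk(E)^\times$ and $H = L_\kk(F)^\times$. The following are equivalent:
\begin{itemize}
\item[(i)] $L_\kk(E)$ and $L_\kk(F)$ are Morita equivalent.
\item[(ii)] $BG^+$ and $BH^+$ are homotopy equivalent.
\item[(iii)] $H_1(G) \cong H_1(H)$ and $H_2(G') \cong H_2(H')$.
\end{itemize}
\end{corollary}

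\begin{proof}
Both algebras are simple and infinite-dimensional, so they satisfy Theorem~\ref{lpa}(i). Theorem~\ref{main} then gives (i)$\implies$(ii)$\implies$(iii).

For (iii)$\implies$(i), use the notation of Theorem~\ref{grtw} and put $r = m + |E^0_\sing|$. The groups $\kk^\times$ and $K_2(\kk)$ are divisible \cite[Theorem~VI.1.6]{Weibel}, so the sequences for $n = 1$ and $n=2$ split. Also $\Tor(T,\kk^\times) \cong T$. Therefore
$$H_1(G) \cong (\kk^\times)^r \oplus \Z^m, \qquad H_2(G') \cong K_2(\kk)^r \oplus (\kk^\times)^m \oplus T .$$
The quotients of these groups by their maximal divisible subgroups are $\Z^m$ and $T$. The subgroup of $H_1(G)$ annihilated by $2$ has order $2^r$. Thus the two groups determine $m$, $T$, and $r$, and so they determine $K_0(L_\kk(E))$ and $|E^0_\sing|$. Now apply \cite[Theorem~7.4]{RT}.
\end{proof}

\section{Unit Groups of Purely Infinite Simple $C^*$-algebras}

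A unital purely infinite simple $C^*$-algebra $A$ is purely infinite simple as a ring, so Theorem~\ref{main} applies to it. We write $A^\times_\topo$ for the group $A^\times$ with the norm topology. The next lemma is due to Corti\~nas and Phillips \cite{CP}, and we include the short proof.

\begin{lemma} \label{comparison}
If $A$ is a unital purely infinite simple $C^*$-algebra, then the comparison map $K_n(A) \to K_n^\topo(A)$ is an isomorphism for all $n \geq 1$.
\end{lemma}

\begin{proof}
Choose isometries $s_1,s_2,\ldots \in A$ with orthogonal ranges. Let $\mathcal{K}$ denote the compact operators. Define $*$-homomorphisms $A \to A \otimes \mathcal{K} \to A$ by $a \mapsto a \otimes e_{11}$ and $a \otimes e_{ij} \mapsto s_ias_j^*$. The composite is $a \mapsto s_1as_1^*$. It corresponds to the bimodule $s_1A \cong A$, so it induces the identity in both theories. The comparison map for $A$ is therefore a retract of the comparison map for $A \otimes \mathcal{K}$, which is an isomorphism by \cite[Theorem~10.9]{SuW}.
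\end{proof}

\begin{theorem} \label{cstar}
If $A$ is a unital purely infinite simple $C^*$-algebra, then $BA^\times \to BA^\times_\topo$ is acyclic. In particular, it is an isomorphism on integral homology. Moreover, with $G = A^\times$,
$$H_1(G) \cong K_1^\topo(A) \qquad \text{and} \qquad H_2(G') \cong K_0^\topo(A).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{comparison}, the map $B\GL(A)^+ \to B\GL(A)_\topo$ is a weak equivalence. So Theorem~\ref{main} shows that $BA^\times \to B\GL(A)_\topo$ is acyclic. This map factors through $BA^\times_\topo \to B\GL(A)_\topo$, which is a weak equivalence by \cite{Cuntz} and \cite{Zhang}. This proves the first statement. The two formulas follow from Theorem~\ref{main}(iii), Lemma~\ref{comparison}, and Bott periodicity.
\end{proof}

Thus the invariant in the Kirchberg--Phillips classification up to stable isomorphism consists of the abelianization of the abstract group $A^\times$ and the Schur multiplier of its commutator subgroup. For example, the discrete group $\mathcal{O}_2^\times$ is acyclic. The discrete group of invertible elements of the Calkin algebra has abelianization $\Z$, and its commutator subgroup has trivial Schur multiplier.

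\begin{corollary}
Let $E$ be a finite graph with vertex matrix $A_E$. Suppose that $L_\C(E)$ is purely infinite simple and that $\det(I - A_E) \neq 0$. Then both of the maps
$$BL_\C(E)^\times \to BC^*(E)^\times \to BC^*(E)^\times_\topo$$
are isomorphisms on integral homology.
\end{corollary}

\begin{proof}
The graph $E$ has no sinks, and $C^*(E)$ is purely infinite simple. So Theorem~\ref{cstar} applies to the second map. By \cite[Theorem~9.4]{ABC}, the map $K_n(L_\C(E)) \to K_n^\topo(C^*(E))$ is an isomorphism for all $n \geq 0$. Together with Lemma~\ref{comparison}, this shows that $B\GL(L_\C(E))^+ \to B\GL(C^*(E))^+$ is a weak equivalence. Applying Theorem~\ref{main} to both rings gives the result for the first map.
\end{proof}

\end{document}
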